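\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hadwiger's classification theorem from a set of orthoschemes\\ of positive measure}
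\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a rotation-invariant valuation on polyhedral cones in $\R^n$ is a
linear combination of the conic intrinsic volumes as soon as it is measurable
on one set of orthoschemes of positive measure. No continuity, integrability
or boundedness is assumed. The same holds for simplices in place of
orthoschemes, for Baire category in place of measure, and in Euclidean and
hyperbolic space. The proof rests on a Steinhaus theorem for signed
decompositions: every polytope is an exact signed sum of congruent copies of
orthoschemes taken from any prescribed set of positive measure.
\end{abstract}

\section{Introduction}
By Hadwiger's theorem, the intrinsic volumes span the continuous valuations on
Euclidean convex bodies that are invariant under rigid motions~\cite{Had57}.
McMullen's problem of proving the same on the sphere, or for convex cones, was
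solved by Knoerr~\cite{KnoS} and by Wang and Wu~\cite{WW}. Lotz~\cite{Lotz}
then found a short proof whose central step uses only the integrability of a
valuation over the space of orthoscheme cones. Some hypothesis is
needed, since an intrinsic volume can be composed with a discontinuous
additive function. On the circle the problem is Cauchy's functional equation,
for which measurability on any one set of positive measure is enough. We prove
that this remains true in every dimension.

Call a subset of a smooth manifold \emph{thick} if it is a Borel set that has
positive Lebesgue measure or is not meagre. Call a real function
\emph{somewhere measurable} if its restriction to some thick set is Borel.
This holds if the function is Lebesgue measurable on a set of positive
measure, or has the Baire property on a nonempty open set. The function is
allowed to be arbitrary elsewhere. As in~\cite{Lotz}, the orthoscheme cone with
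parameter $a\in\R^n_{>0}$ is
\[
 C(a)=\pos\bigl((a_1,0,\ldots,0),\,(a_1,a_2,0,\ldots,0),\,\ldots,\,(a_1,\ldots,a_n)\bigr).
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\nu$ be an $\SO(n)$-invariant real valuation on the
polyhedral cones in $\R^n$. Suppose that one of the following functions is
somewhere measurable:
\begin{enumerate}
\item $a\mapsto\nu(C(a))$, on $\mathbb S^{n-1}\cap\R^n_{>0}$;
\item $x\mapsto\nu(\pos x)$, on the manifold of bases of $\R^n$ consisting of unit vectors.
\end{enumerate}
Then, with $v_i$ the conic intrinsic volumes,
\[
 \nu(C)=\sum_{i=0}^n\nu(\R^i)\,v_i(C)\qquad\text{for every polyhedral cone }C.
\]
\end{theorem}

The proof works in all spaces of constant curvature. Let $d=n-1\ge1$ and
$\kappa\in\{1,0,-1\}$. We realise spherical, Euclidean and hyperbolic
$d$-space as
\[
 X=\{a\in\R^n: a_1^2+\kappa(a_2^2+\cdots+a_n^2)=1\},\qquad\text{with $a_1>0$ if $\kappa\le0$}.
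\]
Let $G$ be the isometry group of $X$ and $G^+$ its orientation-preserving
subgroup. The standard orthoschemes are $K(a)=X\cap C(a)$, for
$a\in\Sigma=X\cap\R^n_{>0}$. The $k$-simplices are $\conv x=X\cap\pos x$, for
$x$ in the manifold $Y_k$ of linearly independent $(k+1)$-tuples in $X$.

\begin{theorem}\label{thm:spaceforms}
Let $\nu$ be a $G^+$-invariant real valuation on the polytopes in $X$. If
$a\mapsto\nu(K(a))$ is somewhere measurable on $\Sigma$, or
$x\mapsto\nu(\conv x)$ is somewhere measurable on $Y_d$, then $\nu$ is a linear
combination of the intrinsic volumes $V_0,\ldots,V_d$.
\end{theorem}

The converses are clear, so both theorems are characterisations. They come
from a geometric statement. A \emph{thick family} is a family of simplices of
the form $\{K(a):a\in E\}$ with $E\subseteq\Sigma$ thick, or
$\{\conv x:x\in E\}$ with $E\subseteq Y_d$ thick.

\begin{theorem}\label{thm:generation}
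Let $\EE$ be a thick family. For every polytope $P\subseteq X$, of any
dimension, there are $K_1,\ldots,K_m\in\EE$, $g_1,\ldots,g_m\in G$ and signs
$\eps_1,\ldots,\eps_m$ such that
\begin{equation}\label{eq:generation}
 \one_P=\sum_{j=1}^m\eps_j\one_{g_jK_j}\qquad\text{at every point of }X.
\end{equation}
\end{theorem}

For instance, all pieces can be required to have nearly the same shape and
size as one given orthoscheme. It also follows that an invariant valuation
with values in any abelian group is determined by its values on a thick
family.

The main step is to write a simplex as a signed sum of \emph{flat} simplices,
each having all its $n!$ flags of faces close to a single flag
(Theorem~\ref{thm:flat}). If a flat simplex is decomposed into signed
orthoschemes from a distant apex, the $n!$ pieces have nearly equal
parameters. A Steinhaus argument then places all these parameters in $E$ at
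once. Keeping track of boundary points yields the lower-dimensional polytopes
as well.

Two natural weakenings of the hypothesis fail. A set of full Hausdorff
dimension cannot take the place of a thick set. Moreover, in contrast with
Ostrowski's theorem on Cauchy's equation~\cite{Ost}, boundedness cannot take
the place of measurability when $n\ge4$, even if it is assumed on all
simplicial cones. We do not know whether continuity at a single orthoscheme is
sufficient.

\paragraph{Relation to previous work and historical remarks.}
Continuous invariant valuations were classified on the sphere
in~\cite{KnoS,WW,Lotz}, on hyperbolic convex bodies by Fu~\cite{Fu}, and on
hyperbolic polytopes by Knoerr~\cite{KnoH}. The monotone case is treated
in~\cite{LotzM,Fu}. In Euclidean space, Knoerr~\cite{KnoE} requires only Borel
measurability on the space of all polytopes. Each of these hypotheses is
global, and each implies ours (see the end of Section~\ref{sec:valuations}).
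The closest result is~\cite[Theorem~4.4]{Lotz}. It assumes integrability over
all of $\Sigma$, and it concerns valuations already known to vanish on
lower-dimensional cones and on cones containing a line.

The signed orthoscheme decomposition goes back to Schl\"afli, and we take its
use with a variable apex from~\cite{Lotz}. Cancellation of apex averages by
reflections occurs in~\cite{WW,LotzM,Fu,Lotz}. In Section~\ref{sec:orth} we
combine these two ideas with the smoothing of cocycles familiar from van Est's
theorem, and with an estimate on small simplices of the kind used
in~\cite{KnoS,Fu}. The passage from a thick set to all polytopes, in
Sections~\ref{sec:flat} and~\ref{sec:prescribed}, appears to be new. It uses
the description of polytopes by cycles in a Tits complex from the theory of
scissors congruence~\cite{Dup}, a local form of the Solomon--Tits
theorem~\cite{Sol}, and Lefschetz's method of extending chain maps in locally
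acyclic spaces. Lotz~\cite{LotzD} has recently proved Hadwiger's conjecture
that Euclidean simplices can be dissected into orthoschemes.
Theorem~\ref{thm:generation} goes in another direction: it permits signs, but
prescribes the pieces.

\paragraph{Organization.}
Section~\ref{sec:valuations} derives the classification from
Theorem~\ref{thm:generation} and a statement on simple Borel valuations, which
is proved in Section~\ref{sec:orth}. Section~\ref{sec:flat} constructs the
decomposition into flat simplices, and Section~\ref{sec:prescribed} proves
Theorem~\ref{thm:generation}. The counterexamples are in
Section~\ref{sec:examples}.

\paragraph{Notation.}
We write $\pos$, $\lin$ and $\aff$ for the positive, linear and affine hulls,
and $\one_P$ for the indicator function of $P$. The vertices of a $d$-simplex
are indexed by $\{0,\ldots,d\}$, and $\pi$ runs over the $n!$ permutations of
the indices. The Riemannian volume of $X$ is $\vol$.

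\section{Polytopes and valuations}\label{sec:valuations}
The group $G$ acts linearly on $\R^n$ with determinant $\pm1$. A
\emph{polytope} is a set $X\cap C$, where $C$ is a pointed cone generated by
finitely many points of $X$. A \emph{valuation} satisfies $\nu(\emptyset)=0$
and $\nu(P\cup P')+\nu(P\cap P')=\nu(P)+\nu(P')$ whenever $P$, $P'$ and
$P\cup P'$ are polytopes. It is \emph{simple} if it vanishes on polytopes of
dimension less than $d$.

A \emph{chart} is an open hemisphere if $\kappa=1$, and all of $X$ otherwise.
Radial projection to an affine hyperplane identifies a chart with an open
convex set $D\subseteq\R^d$, and its polytopes with the convex polytopes in
$D$. A \emph{flag} is a chain $Q=(L_0\subset\cdots\subset L_{d-1})$, where
$L_0$ is a point and $L_k$ is a complete totally geodesic $k$-plane. We call
$L_{d-1}$ the hyperplane of $Q$. In a chart containing $L_0$, a flag becomes a
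flag of affine subspaces. The group $G$ acts transitively on the manifold of
flags, with finite stabilisers.

\subsection{Additivity and intrinsic volumes}

\begin{lemma}\label{lem:additive}
Let $\nu$ be a valuation with values in an abelian group, and let $P_j$ be
finitely many polytopes. If $\sum_jm_j\one_{P_j}=0$ with integers $m_j$, then
$\sum_jm_j\nu(P_j)=0$. If $\nu$ is simple, it suffices that the relation holds
almost everywhere.
\end{lemma}

\begin{proof}
In $\R^d$ the first assertion is the extension theorem of Volland and
Groemer~\cite[Theorems~6.2.1 and~6.2.3]{SchCB}. If all $P_j$ lie in one chart,
apply it to $P\mapsto\nu(P\cap B)$, where $B\subset D$ is a polytope containing
them. On the sphere, cutting by the coordinate hyperplanes gives
\begin{equation}\label{eq:orthants}
 \nu(P)=\sum_O(-1)^{n-\dim O}\nu(P\cap O),
\end{equation}
where $O$ runs over the faces of the coordinate orthants. Each $X\cap O$ lies in
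a chart, so the general case follows. Finally, a common triangulation shows
that an integer combination of indicators vanishing almost everywhere is an
integer combination of indicators of lower-dimensional polytopes.
\end{proof}

We normalise the intrinsic volumes as
$V_k(P)=\sum_F\vol_k(F)\gamma(F,P)$, where $F$ runs over the $k$-faces and
$\gamma$ is the normalised external angle. They are the coefficients of the
Steiner formula, and are continuous $G$-invariant valuations. If $\dim P\le k$,
then $V_k(P)=\vol_k(P)$. On the sphere, $V_k(P)$ is a positive multiple of
$v_{k+1}(\pos P)$. We also use that $v_i(\R^j)=\delta_{ij}$, and that
$\sum_i(-1)^iv_i$ vanishes on cones that are not subspaces; see~\cite{SchCC}.

\subsection{Reflection invariance}
The next lemma rests on the classical incentre dissection~\cite[Chapter~2]{Dup}.
We follow the argument given for cones in~\cite[Section~2.2]{Lotz}.

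\begin{lemma}\label{lem:reflection}
Every $G^+$-invariant valuation is $G$-invariant.
\end{lemma}

\begin{proof}
The valuation $\eta(P)=\nu(P)-\nu(gP)$ does not depend on
$g\in G\setminus G^+$, and $\eta(gP)=-\eta(P)$ for all such $g$. It is simple,
since a lower-dimensional polytope is fixed by a reflection. Let $\Delta$ be a
$d$-simplex whose inscribed ball has centre $z$ and touches the facet $F_i$ at
$z_i$. The simplices $\conv(\{z,z_i\}\cup(F_i\cap F_j))$, $i\ne j$, dissect
$\Delta$, and those with indices $(i,j)$ and $(j,i)$ are mirror images. Hence
$\eta(\Delta)=0$, and $\eta=0$ by triangulation.
\end{proof}

\subsection{Reduction to simple Borel valuations}

\begin{theorem}\label{thm:simple}
Let $\mu$ be a simple $G$-invariant real valuation such that
$x\mapsto\mu(\conv x)$ is Borel on $Y_d$. Then $\mu$ is a multiple of $\vol$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:spaceforms} assuming Theorems~\ref{thm:generation} and~\ref{thm:simple}]
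By Lemma~\ref{lem:reflection}, $\nu$ is $G$-invariant. By hypothesis there is a
thick family $\{K_e:e\in E\}$ such that $e\mapsto\nu(K_e)$ is Borel on $E$. Fix
$k$. For given $m$ and signs $\eps_j$, consider the set of all
$(x,t,g,e)\in Y_k\times\R\times G^m\times E^m$ with
\[
 \one_{\conv x}=\sum_j\eps_j\one_{g_jK_{e_j}},\qquad t=\sum_j\eps_j\nu(K_{e_j}).
\]
The first condition is semialgebraic by the Tarski--Seidenberg theorem, so this
set is Borel. By Theorem~\ref{thm:generation} and Lemma~\ref{lem:additive}, the
graph of $x\mapsto\nu(\conv x)$ is the union of the projections of these
countably many sets to $Y_k\times\R$. The graph is thus analytic. A function
between Polish spaces with analytic graph is Borel~\cite[Theorem~14.12]{Kec}.
So $\nu$ is Borel on the simplices of each dimension.

Subtract a multiple of $V_0$ to make $\nu$ vanish on points. Suppose that $\nu$
vanishes on polytopes of dimension less than $k$, where $1\le k\le d$.
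Theorem~\ref{thm:simple}, applied in a $k$-plane, shows that $\nu=c_k\vol_k$
there. All $k$-planes are congruent, so $\nu-c_kV_k$ vanishes on polytopes of
dimension at most $k$. Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $P\mapsto\nu(\pos P)$ on nonempty spherical polytopes is a valuation,
because two such polytopes with convex union intersect. By
Theorem~\ref{thm:spaceforms}, we can subtract a combination of
$v_1,\ldots,v_n$ so that $\nu$ vanishes on nonzero pointed cones. After
subtracting a multiple of $\sum_i(-1)^iv_i$, it also vanishes on $\{0\}$.
Formula~\eqref{eq:orthants} holds equally for cones, and shows that the
remainder is zero. Evaluation on $\R^i$ gives the coefficients.
\end{proof}

The theorem for continuous valuations on all closed convex cones follows by
polyhedral approximation. A monotone valuation also satisfies our hypothesis.
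Indeed, let $f_*\le f^*$ be the semicontinuous envelopes of
$x\mapsto\nu(\conv x)$ in a chart. Then $f^*(x)\le f_*(x')$ whenever $\conv x$
lies in the interior of $\conv x'$. Among the dilates of a simplex about its
centroid, only countably many can therefore satisfy $f_*<f^*$. By Fubini's
theorem, $f_*=f^*$ almost everywhere.

\section{Orthoschemes}\label{sec:orth}

\subsection{Star and flag identities}
For $x=(x_0,\ldots,x_d)$ in $\R^d$, let $[x]\in L^1(\R^d)$ be the indicator of
$\conv x$ multiplied by the sign of the orientation of $x$. It is zero if $x$
is affinely dependent. If $x$ is independent, put
\[
 L_{\pi,k}=\aff(x_{\pi(0)},\ldots,x_{\pi(k)}),\qquad
 Q_\pi(x)=(L_{\pi,0},\ldots,L_{\pi,d-1}).
\]
The $Q_\pi(x)$ are the \emph{flags of the simplex}. We write $x^{i\to p}$ for
the tuple obtained by replacing $x_i$ with $p$. The following is the version
for indicator functions of~\cite[Lemma~4.1 and Theorem~4.3]{Lotz}.

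\begin{lemma}\label{lem:flag}
For any tuple $x$, any set $J$ of indices and any $p\in\aff(x_i:i\in J)$,
\begin{equation}\label{eq:star}
 [x]=\sum_{i\in J}[x^{i\to p}].
\end{equation}
If $x$ is independent and a point $p(L)\in L$ is chosen in each affine subspace
$L$ spanned by some of the $x_i$, then
\begin{equation}\label{eq:flag}
 [x]=\sum_\pi\sgn(\pi)\,[p(L_{\pi,0}),\ldots,p(L_{\pi,d})].
\end{equation}
\end{lemma}

\begin{proof}
The tuple $(p,x_0,\ldots,x_d)$ defines a piecewise affine map from the boundary
of a $(d+1)$-simplex to $\R^d$. Its degree at a generic point is zero, which
says that $[x]=\sum_{i=0}^d[x^{i\to p}]$. The terms with $i\notin J$ are
degenerate. This proves~\eqref{eq:star}. Now apply~\eqref{eq:star} repeatedly,
taking for $J$ in each term the indices not yet replaced, and for $p$ the point
chosen in $\aff(x_i:i\in J)$. At the end there is one term for each $\pi$, with
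$p(L_{\pi,k})$ in position $\pi(k)$. Reordering gives~\eqref{eq:flag}.
\end{proof}

Let $o=(1,0,\ldots,0)$, and let $Q_o$ be the coordinate flag of $X$ at $o$.
For a flag $Q$ and a point $u$, let $p(Q,u)$ be the tuple consisting of the
points of $L_0,\ldots,L_{d-1}$ nearest to $u$, followed by $u$. On the sphere we
assume that $u$ has distance less than a right angle from $L_0$. For $Q=Q_o$
these points are the normalised truncations of $u$. Hence
\begin{equation}\label{eq:parameter}
 \conv p(gQ_o,u)\ \text{ is congruent to }\ K(|g^{-1}u|)
\end{equation}
whenever $g^{-1}u$ has no zero coordinate. Here absolute values are taken in
each coordinate.

\subsection{Simple Borel valuations}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
For $x\in X^n$ put $F(x)=\sgn\det(x)\,\mu(\conv x)$ if $x\in Y_d$, and $F(x)=0$
otherwise. This function is Borel and alternating, and $F(gx)=\det(g)F(x)$ for
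$g\in G$. By Lemma~\ref{lem:additive}, the identities~\eqref{eq:star}
and~\eqref{eq:flag} hold for $F$ when all points lie in one chart. Let $B_r$ be
the open ball of radius $r$ about $o$, and fix $r=1/10$.

We first show that $F$ is bounded on $B_r^n$. Put $\psi(a)=\mu(K(a))$, and
choose $M$ so large that
\[
 \vol\{a\in B_{2r}:|\psi(|a|)|>M\}<\vol(B_r)/n!.
\]
Let $x\in B_r^n$ be independent and write $Q_\pi(x)=g_\pi Q_o$. For $u\in B_r$,
the tuples $p(Q_\pi(x),u)$ lie in $B_{3r}$, and $g_\pi^{-1}u\in B_{2r}$.
By~\eqref{eq:flag} and~\eqref{eq:parameter},
\[
 |F(x)|\le\sum_\pi\bigl|\psi(|g_\pi^{-1}u|)\bigr|\qquad\text{for almost all }u\in B_r.
\]
Since the $g_\pi$ preserve volume, some such $u$ makes every term at most $M$.
Thus $|F(x)|\le n!M$.

Next, let $k(p,y)$ be a smooth probability density in $y$ that depends only on
the distance from $p$ to $y$, and vanishes when this distance is at least
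$r/2$. Let $x\in B_r^n$ with $x_0\in B_{r/2}$, and integrate
$F(x)=\sum_iF(x^{i\to y})$ against $k(x_0,y)$. For $i\ne0$, the reflection in a
hyperplane containing all $x_j$, $j\ne i$, preserves the density and changes
the sign of the $i$th term. Only the term $i=0$ survives. Doing this in each
variable in turn gives
\[
 F(x)=\int_{B_r^n}F(y)\prod_{i=0}^dk(x_i,y_i)\,\mathrm dy,\qquad x\in B_{r/2}^n.
\]
So $F$ is smooth on $B_{r/2}^n$.

In a chart with origin $o$, the function $F(0,y_1,\ldots,y_d)$ vanishes when
some $y_i=0$. Therefore
\[
 F(0,y_1,\ldots,y_d)=\int_{[0,1]^d}\partial_{t_1}\!\cdots\partial_{t_d}
 F(0,t_1y_1,\ldots,t_dy_d)\,\mathrm dt
 =\omega(y_1,\ldots,y_d)+O\bigl(\max_i\|y_i\|^{d+1}\bigr),
\]
with $\omega$ multilinear. As $F$ is alternating, $\omega$ is a multiple of the
determinant. Every simplex is congruent to one with vertex $o$. Hence there is
a constant $c$ such that
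$\mu(\Delta)=c\vol(\Delta)+O((\operatorname{diam}\Delta)^{d+1})$, uniformly over
all small simplices $\Delta$. In a chart, the edgewise subdivision cuts a fixed
simplex into $m^d$ simplices of diameter $O(1/m)$. The value of $\mu-c\vol$ on
it is thus $O(1/m)$ for all $m$, and so is zero. Triangulation gives
$\mu=c\vol$.
\end{proof}

\section{Flat simplices}\label{sec:flat}
This section takes place in the affine space $\R^d$; no isometries are
involved. For a set $U$ of flags, a $d$-simplex is \emph{$U$-flat} if all its
flags belong to $U$.

Let $\TT$ be the simplicial complex whose vertices are the nonempty proper
affine subspaces and whose simplices are the chains of such subspaces, oriented
by increasing dimension. Its $(d-1)$-simplices are the flags. Let $\TT(U)$ be
the subcomplex formed by the flags in $U$ and their faces. We use augmented
simplicial chains with integer coefficients, so all cycles are reduced cycles.

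The flags of an independent tuple $x$ form its \emph{apartment}. This is a copy
of the barycentric subdivision of the boundary of $\conv x$, with fundamental
cycle
\[
 z(x)=\sum_\pi\sgn(\pi)\,Q_\pi(x).
\]
Choose a point $p(L)$ in every affine subspace. By~\eqref{eq:flag}, the
homomorphism sending a flag to $[p(L_0),\ldots,p(L_{d-1}),p(\R^d)]$ sends $z(x)$
to $[x]$. Consequently
\begin{equation}\label{eq:transfer}
 \sum_jm_j\,z(x^{(j)})=0\quad\Longrightarrow\quad\sum_jm_j\,[x^{(j)}]=0.
\end{equation}

\subsection{The flag complex near a flag}
Fix an independent tuple $x$. Put $Q_0=Q_{\mathrm{id}}(x)$ and
$M_i=\aff(x_i,\ldots,x_d)$. We call $(M_d,\ldots,M_1)$ the \emph{opposite flag}
of $x$. For a flag $Q=(L_k)$ near $Q_0$, with $L_d=\R^d$, the intersection
$L_k\cap M_k$ is a single point $x_k(Q)$. The tuple $x(Q)$ is independent and
depends smoothly on $Q$ and on the opposite flag. It satisfies $x(Q_0)=x$ and
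\begin{equation}\label{eq:intervals}
 L_j\cap M_i=\aff\bigl(x_i(Q),\ldots,x_j(Q)\bigr),\qquad i\le j.
\end{equation}
In particular, $Q_{\mathrm{id}}(x(Q))=Q$.

\begin{lemma}\label{lem:local}
Let $V$ be a sufficiently small neighbourhood of $Q_0$.
\begin{enumerate}
\item Every cycle of dimension less than $d-1$ in $\TT(V)$ bounds in the union
of the apartments of the $x(Q)$, $Q\in V$.
\item Every $(d-1)$-cycle $\sum_Qm_QQ$ in $\TT(V)$ equals $\sum_Qm_Q\,z(x(Q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=(L_j)_{j\in J}$ be a proper, possibly empty, face of a flag $Q\in V$.
Then $R=J\cup\{d\}$ is a proper subset of $\{0,\ldots,d\}$. Call a nonempty
proper subset $T$ of $\{0,\ldots,d\}$ \emph{admissible} if $i\in T\setminus R$
implies $i+1\in T$. Let $\mathcal B(\tau)$ be the subcomplex of the apartment
of $x(Q)$ spanned by the subspaces $\aff(x_i(Q):i\in T)$ with $T$ admissible.

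An admissible set is a union of intervals with right endpoints in $R$.
By~\eqref{eq:intervals}, $\mathcal B(\tau)$ therefore depends only on $\tau$,
and not on $Q$. It contains $\tau$, and it contains $\mathcal B(\tau')$ for
$\tau'\subseteq\tau$. It does not contain $Q$, since $\{0,\ldots,j\}$ is not
admissible for $j\notin R$. If $T$ is admissible, so are $T\cap R$ and $R$. The
inclusions $T\supseteq T\cap R\subseteq R$ give a homotopy from the identity of
$\mathcal B(\tau)$ to a constant map. Thus $\mathcal B(\tau)$ is contractible.

By induction on dimension, we can now choose chains $s\tau$ in
$\mathcal B(\tau)$ with
\[
 \partial s\tau=\tau-s\partial\tau,
\]
because the right-hand side is a cycle in $\mathcal B(\tau)$. A cycle $z$ of
dimension less than $d-1$ then equals $\partial sz$, which proves~(1). For
$Q\in V$, the chain $Q-s\partial Q$ is a cycle in the apartment of $x(Q)$, and
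$Q$ has coefficient one in it. It is therefore equal to $z(x(Q))$. Summing with
coefficients $m_Q$ proves~(2).
\end{proof}

\begin{corollary}\label{cor:local}
Every open neighbourhood $U$ of a flag $Q_0$ contains a neighbourhood $V$ of
$Q_0$ with the following property: cycles of dimension less than $d-1$ in
$\TT(V)$ bound in $\TT(U)$, and $(d-1)$-cycles in $\TT(V)$ are integer
combinations of cycles $z(x)$ of $U$-flat simplices.
\end{corollary}

\begin{proof}
It suffices to find a $U$-flat $x$ with $Q_{\mathrm{id}}(x)=Q_0$, since then
$x(Q)$ is $U$-flat for $Q$ near $Q_0$ and Lemma~\ref{lem:local} applies. Take
affine coordinates $y_1,\ldots,y_d$ in which $Q_0$ is the coordinate flag at
the origin, and put
\[
 x_i=\Bigl(\eps\tbinom i1,\ \eps^2\tbinom i2,\ \ldots,\ \eps^d\tbinom id\Bigr),
 \qquad 0\le i\le d.
\]
Then $Q_{\mathrm{id}}(x)=Q_0$. By the Vandermonde determinant, the affine hull
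of any $k+1$ of these points is a graph over the first $k$ coordinates. Its
equations are $y_j=\eps^jc_j+\sum_{l\le k}\eps^{j-l}c_{jl}y_l$, $j>k$, with
constants $c_j,c_{jl}$ independent of $\eps$. Thus all flags of $x$ tend to
$Q_0$ as $\eps\to0$.
\end{proof}

\subsection{Decomposition into flat simplices}
Fix affine coordinates on $\R^d$ and an open convex set $D$. A flag is
\emph{regular} if $L_0$ lies in $D$ and each $L_k$ is a graph over the first
$k$ coordinates. The regular flags form an open set $\RR$. Each can be written
uniquely as
\[
 L_k=p+\lin(f_1,\ldots,f_k),\qquad p\in D,\quad f_j=(0,\ldots,0,1,*,\ldots,*),
\]
with the entry $1$ in position $j$. In the coordinates
$(p,f_1,\ldots,f_{d-1})$ the set $\RR$ is convex. So is the set of regular flags
having a given subspace $L$ as a member, since it is defined by requiring that
$p\in L$ and that $f_1,\ldots,f_{\dim L}$ are parallel to $L$. We write $B(Q,r)$
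for the open balls of $\RR$ in these coordinates.

\begin{theorem}\label{thm:flat}
Let $\mathcal U$ be an open cover of $\RR$, and let $\Delta=\conv x$ be a
$d$-simplex all of whose flags are regular. Then $[x]$ is an integer
combination of finitely many $[x^{(j)}]$, where each $\conv x^{(j)}$ is $U$-flat
for some $U\in\mathcal U$.
\end{theorem}

\begin{proof}
We map $\Delta$ continuously into $\RR$, and then approximate this map by a
chain map into $\TT$.

For a nonempty proper subset $T$ of $\{0,\ldots,d\}$, put
$L_T=\aff(x_i:i\in T)$. Let $t_T\colon\Delta\to[0,1]$ be the function that is
affine on each simplex of the barycentric subdivision $\Delta'$, equals one at
the barycentre of the face $T$, and vanishes at the other vertices of
$\Delta'$. Let $O_\pi\subseteq\Delta$ be the relatively open set on which
$t_T<1/(2d)$ for all $T$ with $L_T\notin Q_\pi(x)$. It contains the closed
$d$-simplex of $\Delta'$ belonging to $\pi$, so the $O_\pi$ cover $\Delta$. Take
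a subordinate partition of unity $(\chi_\pi)$ and define
\[
 \varphi\colon\Delta\to\RR,\qquad\varphi(y)=\sum_\pi\chi_\pi(y)\,Q_\pi(x),
\]
as a convex combination in $\RR$. The convexity noted above gives
\begin{equation}\label{eq:member}
 t_T(y)\ge1/(2d)\quad\Longrightarrow\quad L_T\text{ is a member of }\varphi(y).
\end{equation}

The set $\Phi=\varphi(\Delta)$ is compact. For each $r>0$ there is
$\rho(r)\in(0,r]$ such that, for all $Q\in\Phi$, the property in
Corollary~\ref{cor:local} holds with $U=B(Q,r)$ and $V=B(Q,\rho(r))$. To see
this, apply the corollary to the balls of radius $r/2$ centred in $\Phi$, and
take a Lebesgue number for the resulting neighbourhoods. Choose $r_d$ so that
each $B(Q,r_d)$, $Q\in\Phi$, lies in a member of $\mathcal U$. Put
$r_{k-1}=\rho(r_k)/2$ for $k=d,\ldots,1$. Let $\Gamma$ be a simplicial
subdivision of $\Delta'$ so fine that, on each of its simplices, $\varphi$
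varies by less than $r_0$ and every $t_T$ by less than $1/(2d)$. Choose a point
$y_\tau$ in each simplex $\tau$ of $\Gamma$.

We construct an augmentation-preserving chain map $\theta$ from the
$(d-1)$-skeleton of $\Gamma$ to $\TT$ such that
\begin{equation}\label{eq:carried}
 \theta(\tau)\text{ is a chain in }\TT\bigl(B(\varphi(y_\tau),r_{\dim\tau})\bigr).
\end{equation}
On $\partial\Delta$ the $t_T$ sum to one, and at most $d$ of them are nonzero
at any point. For each boundary vertex $y$ of $\Gamma$ we can thus choose $T$
with $t_T(y)\ge1/d$, and we set $\theta(y)=L_T$. Then $t_T>1/(2d)$ on all
simplices containing $y$. It follows that $\theta$ is a simplicial
approximation of the identity of $\partial\Delta$, where the target is
identified with the apartment of $x$. In particular, $\theta$ sends the
fundamental cycle of $\partial\Gamma$ to $\pm z(x)$. By~\eqref{eq:member}, it
maps a boundary simplex $\tau$ to a face of the flag $\varphi(y_\tau)$,
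so~\eqref{eq:carried} holds on the boundary. For an interior vertex $y$, let
$\theta(y)$ be any member of $\varphi(y)$.

Suppose that $\theta$ is defined in dimensions less than $k$, where
$1\le k\le d$, and let $\tau$ be a $k$-simplex not contained in the boundary.
Since $r_{k-1}+r_0\le\rho(r_k)$, the cycle $\theta(\partial\tau)$ lies in
$\TT(B(\varphi(y_\tau),\rho(r_k)))$. If $k<d$, it bounds a chain in
$\TT(B(\varphi(y_\tau),r_k))$, which we take as $\theta(\tau)$. If $k=d$, it is
an integer combination of the cycles of $B(\varphi(y_\tau),r_d)$-flat
simplices. Summing over the coherently oriented $d$-simplices of $\Gamma$ gives
\[
 \pm z(x)=\sum_\tau\theta(\partial\tau),
\]
and~\eqref{eq:transfer} completes the proof.
\end{proof}

\section{Signed decompositions with prescribed pieces}\label{sec:prescribed}
Fix a thick family $\EE$. Let $N$ be the group of functions on $X$ generated by
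the $\one_{gK}$, with $g\in G$ and $K\in\EE$. It is $G$-invariant, and we must
show that it contains the indicator of every polytope.

For a simplex $\Delta$, let $\lambda_i$ be the linear forms on $\lin\Delta$
dual to its vertices. For a set $I$ of indices, define the half-open simplex
\[
 \Delta_I=\{y\in\Delta:\lambda_i(y)>0\text{ for all }i\in I\}.
\]
If $\dim\Delta=d$ and $w\in X$ lies on no facet hyperplane, put
$\Delta^w=\Delta_I$ with $I=\{i:\lambda_i(w)<0\}$. Then
$g(\Delta^w)=(g\Delta)^{gw}$ for $g\in G$. In a chart containing $\Delta$ and
$w$,
\begin{equation}\label{eq:limit}
 \one_{\Delta^w}(y)=\lim_{t\downarrow0}\one_\Delta\bigl(y+t(w-y)\bigr).
\end{equation}

\subsection{Flat simplices and thick sets}
We need the following standard form of the theorems of Steinhaus~\cite{Ste}
and Pettis~\cite[Theorem~9.9]{Kec}.

\begin{lemma}\label{lem:steinhaus}
Let $H\subseteq G$ be thick and $m\ge1$. There is a neighbourhood $W$ of the
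identity such that for all $k_1,\ldots,k_m\in W$ some $h\in H$ satisfies
$hk_1,\ldots,hk_m\in H$.
\end{lemma}

\begin{proof}
If $H$ has positive Haar measure $|H|$, we may take it to be compact. By
continuity of translation in $L^1$, we have $|H\setminus Hk^{-1}|<|H|/m$ for
$k$ near the identity, and the claim follows. If $H$ is not meagre, it is
comeagre in a nonempty open set $O$. For $k_j$ near the identity, the open set
$O\cap\bigcap_jOk_j^{-1}$ is nonempty, and $H\cap\bigcap_jHk_j^{-1}$ is comeagre
in it.
\end{proof}

\begin{lemma}\label{lem:family}
There are a flag $Q_0$, a neighbourhood $V$ of $Q_0$, $d$-simplices $S(Q)$ for
$Q\in V$, and a point $w$ not on the hyperplane of any $Q\in V$, with the
following properties.
\begin{enumerate}
\item Every neighbourhood of the identity in $G$ contains a thick set $H$ such
that $hQ_0\in V$ and $\one_{S(hQ_0)}\in N$ for all $h\in H$.
\item Every $V$-flat simplex $A$, with flags $Q_\pi$, satisfies
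$\one_{A^w}=\pm\sum_\pi\sgn(\pi)\one_{S(Q_\pi)}$ at every point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A countable union of Borel sets that are not thick is not thick. Every thick
set therefore contains a \emph{thick point}, meaning a point whose open
neighbourhoods all meet it in thick sets.

Suppose first that $\EE$ is given by $E\subseteq\Sigma$. Let $u$ be a thick
point of $E$, and put $Q_0=Q_o$ and $s(Q)=p(Q,u)$. By~\eqref{eq:parameter},
$\conv s(hQ_0)$ is congruent to a member of $\EE$ whenever $h^{-1}u\in E$. The
map $h\mapsto h^{-1}u$ is a submersion, so the identity is a thick point of the
set of these $h$.

Suppose next that $\EE$ is given by $E\subseteq Y_d$. We may assume that all
its simplices lie in one chart. There a tuple $x$ is smoothly parametrised by
the pair consisting of $Q_{\mathrm{id}}(x)$ and its opposite flag. By Fubini's
theorem or the Kuratowski--Ulam theorem~\cite[Theorem~8.41]{Kec}, the opposite
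flag can be fixed so that the corresponding section of $E$ is a thick set of
flags. Let $Q_0$ be a thick point of this section, and put $s(Q)=x(Q)$ as in
Lemma~\ref{lem:local}. The map $h\mapsto hQ_0$ is a local diffeomorphism, so the
identity is a thick point of $\{h:s(hQ_0)\in E\}$.

In both cases, (1) holds for $S(Q)=\conv s(Q)$ and any small $V$. Choose $w$ in
the interior of $S(Q_0)$. For small $V$, the tuples $s(Q)$ lie in one chart and
have the same orientation, and all $S(Q)$ contain $w$ in their interior. The
hyperplane of $Q$ is a facet hyperplane of $S(Q)$, so it does not contain $w$.
If $A=\conv x'$ is $V$-flat, then
\[
 [x']=\sum_\pi\sgn(\pi)\,[s(Q_\pi)].
\]
In the first case this is~\eqref{eq:flag}. In the second it follows from
Lemma~\ref{lem:local}(2), applied to $z(x')$, and from~\eqref{eq:transfer}. Thus
$\one_A=\pm\sum_\pi\sgn(\pi)\one_{S(Q_\pi)}$ outside the facet hyperplanes of
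the simplices involved. None of these contains $w$, so we may pass to the limit
in~\eqref{eq:limit} at every point of the chart. Since $S(Q)^w=S(Q)$, this
gives~(2). Outside the chart both sides vanish.
\end{proof}

\subsection{Half-open simplices}

\begin{proposition}\label{prop:halfopen}
If $\Delta$ is a $d$-simplex and $I$ is a nonempty proper subset of
$\{0,\ldots,d\}$, then $\one_{\Delta_I}\in N$.
\end{proposition}

\begin{proof}
Work in a chart $D$ containing $\Delta$. There is a nonempty open set of
directions along which the barycentric coordinates of $\Delta$ with indices in
$I$ decrease and the others increase. Choose affine coordinates
$y_1,\ldots,y_d$ whose last basis vector $e$ is such a direction, and which are
otherwise generic. Then all flags of $\Delta$ are regular. For any simplex $A$
with regular flags, define $A^\uparrow$ by
\[
 \one_{A^\uparrow}(y)=\lim_{t\downarrow0}\one_A(y+te).
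\]
In particular $\Delta^\uparrow=\Delta_I$.

The hyperplane of a regular flag $Q$ has an equation
$y_d-f(y_1,\ldots,y_{d-1})=0$. The left-hand side extends from the affine
hyperplane of the chart to a linear form $\ell_Q$ on $\R^n$, which depends
continuously on $Q$. Each form $\lambda_i$ of $A$ is a multiple of $\ell_Q$ for
a flag $Q$ of $A$, and the factor is negative exactly when $\lambda_i$
decreases along $e$. Hence, for any $w'\in X$,
\begin{equation}\label{eq:above}
 A^{w'}=A^\uparrow\qquad\text{if }\ell_Q(w')>0\text{ for all flags $Q$ of $A$}.
\end{equation}

We claim that every $Q\in\RR$ has an open neighbourhood $U\subseteq\RR$ such
that $\one_{A^\uparrow}\in N$ for all $U$-flat $A$. Take $Q_0$, $V$ and $w$ from
Lemma~\ref{lem:family}, and choose $g\in G$ with $gQ_0=Q$. Composing with the
reflection in the hyperplane of $Q$ if necessary, we have $\ell_Q(gw)>0$. Choose
neighbourhoods $U$ of $Q$ and $O$ of the identity such that
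\[
 \ell_{Q'}(gh^{-1}w)>0\qquad\text{for }Q'\in U,\ h\in O.
\]
Let $H\subseteq O$ be as in Lemma~\ref{lem:family}(1), and let $W$ be as in
Lemma~\ref{lem:steinhaus} with $m=n!$. Shrink $U$ so that $U\subseteq gWQ_0$.

The flags of a $U$-flat simplex $A$ are then of the form $gk_\pi Q_0$ with
$k_\pi\in W$. Choose $h\in H$ with $hk_\pi\in H$ for all $\pi$. The simplex
$hg^{-1}A$ has the flags $hk_\pi Q_0$, so Lemma~\ref{lem:family} shows that the
indicator of $(hg^{-1}A)^w$ belongs to $N$. The isometry $gh^{-1}$ maps this set
to $A^{gh^{-1}w}$, which is $A^\uparrow$ by~\eqref{eq:above}. This proves the
claim.

Apply Theorem~\ref{thm:flat} to the cover of $\RR$ by these neighbourhoods. It
gives integers $m_j$ and simplices $A_j$ with $\one_{A_j^\uparrow}\in N$, such
that $\one_\Delta=\sum_jm_j\one_{A_j}$ outside the facet hyperplanes involved.
These hyperplanes are transversal to $e$. Passing to the limit along $e$, we
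obtain $\one_{\Delta_I}=\sum_jm_j\one_{A_j^\uparrow}\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Proposition~\ref{prop:halfopen} extends to $k$-simplices, $1\le k\le d$, by
downward induction on $k$. Indeed, let $F$ be a $k$-simplex with $k<d$, and let
$I$ be a nonempty proper subset of its indices. Add a vertex with index $j$ to
obtain a $(k+1)$-simplex $\Delta$. Then
$\one_{F_I}=\one_{\Delta_I}-\one_{\Delta_{I\cup\{j\}}}\in N$.

For a simplex $\Delta$ of positive dimension, $\one_\Delta-\one_{\Delta_{\{j\}}}$
is the indicator of the facet opposite to the vertex $j$. Modulo $N$, the
indicator of a simplex thus equals that of any facet, and hence that of any
vertex. Any two points are joined by a polygonal path, so the indicators of all
simplices lie in a single coset of $N$. This coset is $N$ itself, because it
contains $\one_K$ for $K\in\EE$. Triangulation and inclusion--exclusion now
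give~\eqref{eq:generation} for every polytope.
\end{proof}

\section{Two counterexamples}\label{sec:examples}
We return to cones. A linear combination of the $v_i$ that vanishes on all
subspaces is zero. The valuations below are therefore not such combinations.

\subsection{Sets of full dimension}
The first example uses a digit construction of the type introduced by
Erd\H os and Volkmann~\cite{EV}.

\begin{proposition}
For $n\ge2$ there is a nonzero $\OO(n)$-invariant real valuation on polyhedral
cones that vanishes on all subspaces, and on $C(a)$ for all $a$ in a Borel
subset of $\Sigma$ of Hausdorff dimension $n-1$.
\end{proposition}

\begin{proof}
Let $Z$ consist of the numbers $\sum_{i\ge1}b_i2^{-i}$, $b_i\in\{0,1\}$, with
$b_i=0$ whenever $2^j<i\le2^j+j$ for some $j$. These positions have density
zero, so $Z$ has dimension one. For every $j$, a signed sum of $m$ elements of
$Z\cup\{1\}$ lies within $m2^{-j}2^{-2^j}$ of $2^{-2^j}\mathbb Z$. Hence the
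$\mathbb Q$-span $B$ of $Z\cup\{1\}$ is a $\sigma$-compact null set. Choose a
nonzero additive map $\alpha\colon\R\to\R$ vanishing on $B$. The valuation
$\alpha\circ v_n$ vanishes on subspaces, and is nonzero since $v_n$ takes all
values in $[0,1/2]$. It vanishes on $C(a)$ if $v_n(C(a))\in B$. The function
$a\mapsto v_n(C(a))$ is smooth and not constant, so it is a submersion on some
open set. The preimage of $B$ thus has dimension $n-1$.
\end{proof}

\subsection{Valuations bounded on simplicial cones}
The second example twists hyperbolic volume by a field automorphism. Such
twists are a standard source of scissors congruence invariants, as is the use of
simplices relative to a complex quadric; see~\cite{Dup,Gon,NY}. We give a direct
construction that makes the bound visible.

\begin{proposition}
For $n\ge4$ there is a nonzero $\OO(n)$-invariant real valuation on polyhedral
cones that vanishes on all subspaces and is bounded on simplicial cones.
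\end{proposition}

\begin{proof}
\emph{Step 1: a bounded cocycle.}
Let $\Vol$ be the signed hyperbolic volume of a quadruple of points in the
closed Klein ball in $\R^3$. It is bounded. By~\eqref{eq:star} it is a cocycle,
that is, $\Vol\circ\,\partial=0$ for the usual boundary operator on tuples.
Identify the boundary sphere with $\C P^1$, and identify $\C^4$ with its standard
quadratic form isometrically with the $2\times2$ matrices with the form $\det$.
The isotropic lines are spanned by matrices $\xi\eta^T$, and form
$\C P^1\times\C P^1$. The group $\SO(4,\C)$ acts by pairs of M\"obius maps, and
transposition is a reflection that exchanges the factors. So
\[
 c(q_0,\ldots,q_3)=\Vol(\xi_0,\ldots,\xi_3)-\Vol(\eta_0,\ldots,\eta_3),
 \qquad q_i=(\xi_i,\eta_i),
\]
is a bounded cocycle with $c(gq)=\det(g)c(q)$ for $g\in\OO(4,\C)$.

For a non-isotropic line $p$, let $s_p$ be the reflection in $p^\perp$. The
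prism operator
\[
 P_p(q_0,\ldots,q_k)=\sum_j(-1)^j(q_0,\ldots,q_j,s_pq_j,\ldots,s_pq_k)
\]
satisfies $\partial P_p+P_p\partial=s_p-\mathrm{id}$. The functions
$b_p=-\frac12c\circ P_p$ on triples are uniformly bounded, and
\[
 b_p\circ\partial=c,\qquad b_{gp}(gq)=\det(g)\,b_p(q).
\]
In particular, $b_p(q)=0$ if $p$ and the three lines $q_i$ lie in a
nondegenerate hyperplane.

\emph{Step 2: an invariant of bases.}
Choose an isotropic line $q(L)$ in each nondegenerate subspace $L$ of dimension
at least two. For a flag $\mathcal L=(L_1\subset\cdots\subset L_4=\C^4)$ of
nondegenerate subspaces, put $h(\mathcal L)=b_{L_1}(q(L_2),q(L_3),q(L_4))$. If
all subsets of a basis $x$ span nondegenerate subspaces, put
\[
 M(x)=\sum_\pi\sgn(\pi)\,h(\mathcal L_\pi(x)),
\]
where $\mathcal L_\pi(x)$ is the flag spanned by the basis in the order $\pi$.

This sum does not depend on the choices. Replace one line $q(L)$ by $q'$, where
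$\dim L=k$, and consider a flag with $L_k=L$. Apply $b_{L_1}\circ\partial=c$ to
the quadruple obtained by inserting $q'$ after $q(L)$. The change in
$h(\mathcal L)$ is then a signed sum of a value of $c$, which does not depend on
$L_1$, and of two values of $b_{L_1}$, each omitting one $q(L_i)$ with $i\ne k$.
A term omitting $q(L_4)$ is zero, since its arguments lie in $L_3$. Every other
term is independent of some $L_i$ with $i\le3$ and $i\ne k$, so it cancels in
the alternating sum. It follows that $M(gx)=\det(g)M(x)$ for $g\in\OO(4,\C)$.

Let $y$ be a basis of positive definite Hermitian matrices of determinant one.
These are the vertices of a compact hyperbolic tetrahedron. Choose the relevant
$q(L)$ to be Hermitian as well. For such lines $\eta=\bar\xi$, so $c=2\Vol$. For
a vertex $p$, the map $s_p$ is the hyperbolic point reflection at $p$, which
reverses orientation. The triples occurring in $P_p\partial q$ are coplanar
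with $p$. Hence
\[
 \Vol(P_pq)=\Vol(p,\partial P_pq)=\Vol(p,s_pq)-\Vol(p,q)=-2\Vol(p,q).
\]
Thus $b_p(q)=2\Vol(p,q)$, and~\eqref{eq:flag} gives $M(y)=2\Vol(y)\ne0$.

\emph{Step 3: the case $n=4$.}
For each complete linear flag $\mathcal L$ of $\R^4$, fix a positively oriented
basis $f_1,\ldots,f_4$ spanning it, and set
\[
 m(C,\mathcal L)=\sum_{\eps\in\{\pm1\}^4}\eps_1\eps_2\eps_3\eps_4\,
 \lim_{t\downarrow0}\one_C\Bigl(\sum_k\eps_kt^kf_k\Bigr).
\]
This is a valuation in $C$ that vanishes on $\R^4$ and on lower-dimensional
cones. Let $C=\pos x$ for a basis $x$ with dual forms $\lambda_i$. For small $t$,
the sign of $\lambda_i$ at the displayed point depends only on $\eps_{k(i)}$,
where $k(i)$ is the first $k$ with $\lambda_i(f_k)\ne0$. The sum vanishes unless
$i\mapsto k(i)$ is a bijection. That happens exactly when
$\mathcal L=\mathcal L_\pi(x)$ for some $\pi$, and then
$m(C,\mathcal L)=\sgn(\pi)\sgn\det x$.

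Let $\beta$ be a field automorphism of $\C$ with $\beta(\sqrt2)=-\sqrt2$. It
acts coordinatewise on vectors, and hence on complexified flags. It preserves
nondegeneracy and maps $\OO(4)$ into $\OO(4,\C)$ without changing determinants.
Put
\[
 \mu(C)=\sum_{\mathcal L}m(C,\mathcal L)\,h(\beta\mathcal L),\qquad\text{so that}\quad
 \mu(\pos x)=\sgn\det(x)\,M(\beta x).
\]
By triangulation the sum is finite, and $\mu$ is an $\OO(4)$-invariant
valuation. It is bounded on simplicial cones and vanishes on subspaces. Take
unit vectors $x_i$ with pairwise inner products $2-\sqrt2$. The $\beta x_i$ have
pairwise products $2+\sqrt2>1$. They therefore have the Gram matrix of the
vertices $y$ of a regular hyperbolic tetrahedron, and
$\mu(\pos x)=\pm M(y)\ne0$.

\emph{Step 4: the case $n>4$.}
Transfer $\mu$ isometrically to each four-dimensional subspace $L$, and put
\[
 \nu(C)=\sum_L\int\one_{C^\circ}(u)\,\mu(C\cap L)\,\mathrm du.
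\]
Here $C^\circ$ is the polar cone, and $u$ is uniformly distributed on the unit
sphere of $L^\perp$. Only the spans of four-dimensional faces of $C$ contribute.

The integrand is a valuation in $C$. To check this, let $C\cup C'$ be convex, so
that $(C\cap C')^\circ=C^\circ\cup C'^\circ$. The valuation identity is clear if
$u$ lies in both polars or in neither. If $u\in C^\circ\setminus C'^\circ$, it
follows from $C\cap L\subseteq C'$. For this inclusion, take $y'\in C'$ with
$\langle u,y'\rangle>0$. For $y\in C\cap L$ and $t>0$, the point $y+ty'$ lies in
$(C\cup C')\setminus C$, and letting $t\to0$ gives $y\in C'$.

So $\nu$ is an $\OO(n)$-invariant valuation that restricts to $\mu$ on $\R^4$.
It vanishes on subspaces and is bounded on simplicial cones.
\end{proof}

\end{document}
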